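\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\htp}{^{\mathsf H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\iv}{\mathbf{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Second-Order Coding Bounds\\ for the MIMO Quasi-Static Rayleigh Fading Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoydis, Couillet, and Piantanida bounded the optimal error probability of the multiple-input multiple-output (MIMO) quasi-static Rayleigh fading channel near capacity, when the numbers of antennas and the block-length grow in proportion. We give a short, self-contained proof of their bounds and of the underlying central limit theorem (CLT). Asymptotic normality of the information density follows from a bound on its Hessian, and unitary invariance gives its mean and variance exactly in terms of the channel spectrum. Both steps apply to every codeword that meets the power constraint. A brief supplement shows that the upper bound is in fact an equality.
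\end{abstract}

\section{Introduction}
If the fading stays fixed throughout a codeword, errors have two causes: a poor draw of the channel, and noise that does not average out over a finite block. For memoryless channels, the effect of the noise near capacity is described by the second-order theory of Strassen \cite{STR62}, Hayashi \cite{HAY09}, and Polyanskiy, Poor, and Verd\'u \cite{POL10}. For quasi-static channels with a fixed number of antennas, the fading dominates \cite{YAN14}. Hoydis, Couillet, and Piantanida \cite{HCP} studied a regime in which the two effects are comparable: the numbers $K$ and $N$ of transmit and receive antennas grow in proportion to the block-length $n$. They showed that the optimal error probability at second-order rate $r$ satisfies
\begin{equation}\label{eq:intro}
\Phi\left(\frac{\min\{r,0\}}{\theta_-}\right)\le \PP_e(r|\beta,c)\le \Phi\left(\frac{r}{\theta_+}\right)
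\end{equation}
with explicit constants $\theta_-<\theta_+$.

The difficult part is a CLT for the information density that is uniform over the codewords. Its proof in \cite{HCP} derives one differential equation for the characteristic function by averaging over the noise, and a second by averaging over the channel. This calls for a third-order correction, a recursive family of deterministic equivalents, and many estimates of resolvent traces that involve the codeword. Zhang and Song \cite{ZS} carried the method over to Rayleigh-product channels, and Jacobi channels are analyzed in \cite{ZXSD}. These works also arrive at a pair of bounds.

\subsection{Contribution and outline}
We prove \eqref{eq:intro} and the uniform CLT, with no added assumptions, from three observations.
\begin{enumerate}
\item \emph{Normality requires no computation of limits.} The information density can be written with the inverse of one block matrix, and this inverse is a contraction. Differentiating twice shows that the Hessian is smaller than the standard deviation by a factor $\sqrt K$, whatever the codeword. A second-order Poincar\'e inequality then gives normality.
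\item \emph{The first two moments are given by exact formulas.} By unitary invariance, the codeword enters them through two numbers only. The remaining quantities depend on the channel alone, and one integration by parts evaluates them.
\item \emph{Neither step needs codewords of equal energy.} The two elementary threshold bounds of channel coding therefore apply directly. We neither pad the codewords nor compare spherical with Gaussian inputs.
\end{enumerate}

The tools are not new. The second-order Poincar\'e inequality and its proof are due to Chatterjee \cite{CHA09}, who applied it to linear eigenvalue statistics. Collins and Polyanskiy \cite{CP19} used isotropy to compute the variance of the information density for block fading with fixed dimensions. The limits for the channel alone are classical \cite{HAC08,PS11}. The coding bounds are those of Shannon \cite{SHA57} and Verd\'u--Han \cite{VER94}, combined with Gallager's conditioning on a thin shell \cite{GAL65}. What we contribute is the argument that joins them. We reprove each of these ingredients in the form needed, and use no result of \cite{HCP}.

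Sections~\ref{sec:model} and~\ref{sec:main} give the model and the statements. Appendices~\ref{app:spectrum} and~\ref{app:bounds} contain the coding argument, and Appendices~\ref{app:tools}--\ref{app:channel} the random matrix argument. Appendix~\ref{app:tight}, on which nothing else depends, closes the gap in \eqref{eq:intro}.

\subsection*{Notation and definitions}
We write $\|\cdot\|$ for the spectral norm (the Euclidean norm for vectors), $\|\cdot\|_F$ for the Frobenius norm, and $(\cdot)\htp$ for the conjugate transpose. For a random variable, $\|\xi\|_{L^p}=(\EE|\xi|^p)^{1/p}$. A complex matrix is \emph{standard Gaussian} if its entries are independent $\CN(0,1)$. The standard normal distribution function is $\Phi$, and logarithms are natural. The constants implied by $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $\beta$, $c$, and $\sigma$. The index $n$ is usually omitted.

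\section{Channel model and problem statement}\label{sec:model}
A codeword $X\in\mathbb C^{K\times n}$ produces the output
\begin{equation}
Y=\frac1{\sqrt K}HX+\sigma W,
\end{equation}
where $H\in\mathbb C^{N\times K}$ and $W\in\mathbb C^{N\times n}$ are standard Gaussian, independent of each other and of the input. The decoder observes $(H,Y)$. All limits are taken as $n\to\infty$ with $n/K=\beta>0$ and $N/K=c>0$ fixed. To each codeword we attach
\begin{equation}
A=I_K-\frac1nXX\htp,\qquad \alpha=\frac1K\tr A,\qquad a=\frac1K\tr A^2 .
\end{equation}
Thus $\alpha=1-\|X\|_F^2/(nK)$ is the unused fraction of the energy. The admissible codewords form the ball $\Sc^n=\{X:\alpha\ge0\}$, whose boundary is the sphere $\Sc^n_==\{X:\alpha=0\}$.

For $x>0$, let $\delta_0(x)$ be the positive root of
\begin{equation}\label{eq:p}
p_x(u)=xu^2+(1-c+x)u-c .
\end{equation}
With $\delta_0$ and $\delta_0'$ evaluated at $\sigma^2$, define
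\begin{align}
y_0&=\frac{\delta_0}{1+\delta_0},\qquad v=-\frac{\delta_0'}{(1+\delta_0)^4},\qquad
C=\log(1+\delta_0)+c\log\left(1+\frac1{\sigma^2(1+\delta_0)}\right)-y_0,\\
\theta_-^2&=-\beta\log\left(1-\frac{y_0^2}{c}\right)+c+\sigma^4\delta_0',\qquad \theta_+^2=\theta_-^2+v .
\end{align}
These are the constants of \cite{HCP}. The positivity of $v$ and $\theta_-^2$ is checked in the proofs.

\begin{definition}
For a code with $M_n$ equiprobable codewords in $\Sc^n$, let $P_e^{(n)}$ be the error probability, averaged over the message, $H$, and $W$. The \emph{optimal average error probability} $\PP_e(r|\beta,c)$ is the infimum of $\limsup_nP_e^{(n)}$ over all sequences of codes such that
\begin{equation}\label{eq:rate}
\liminf_n\frac{\log M_n-nKC}{\sqrt{nK}}\ge r .
\end{equation}
\end{definition}

Let $\PP_X$ be the law of $(H,Y)$ when $X$ is sent, and $\QQ$ its law when the input is standard Gaussian. The \emph{information density} is $\imath_X=\log(d\PP_X/d\QQ)$. Put
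\begin{equation}
G=\frac{H}{\sigma\sqrt K},\qquad P=(I_N+GG\htp)^{-1},\qquad L=\log\det(I_N+GG\htp).
\end{equation}
Under $\QQ$ and given $H$, the columns of $Y$ are independent $\CN(0,\sigma^2P^{-1})$. Hence, at $Y=\sigma(GX+W)$,
\begin{equation}\label{eq:density}
\imath_X=nL+\tr\left[P(GX+W)(GX+W)\htp\right]-\tr WW\htp .
\end{equation}
We study $\Gamma_X=(\imath_X-nKC)/\sqrt{nK}$ under $\PP_X$. In the notation of \cite{HCP}, it equals $\sqrt{nK}\,(I_{N,K}^{X}-C)$.

\section{Main result}\label{sec:main}
Everything follows from one statement about an arbitrary admissible codeword.

\begin{prop}\label{prop:main}
Let $X=X^n\in\Sc^n$ be any deterministic sequence, and let $\mu_n$ and $\nu_n^2$ be the mean and variance of $\Gamma_X$. Then:
\begin{itemize}
\item[(i)] $\mu_n=-\sqrt\beta\,(y_0+o(1))\,K\alpha+o(1)$.
\item[(ii)] $\nu_n^2\asymp1+a$ for large $n$. If $\alpha\to0$, then $\nu_n^2/(\theta_-^2+\beta va)\to1$.
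\item[(iii)] $\sup_z\left|\Pr[\Gamma_X\le z]-\Phi\big((z-\mu_n)/\nu_n\big)\right|\to0$.
\end{itemize}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The sequence is arbitrary and may be indexed by any subsequence of dimensions. Taking nearly worst-case codewords therefore turns these limits into uniform ones.

\begin{theorem}[{CLT, \cite[Theorem~2]{HCP}}]\label{thm:clt}
Let $X^n$ be random with any law on $\Sc_=^n$, and let $\theta_n^2=\theta_-^2+\beta va$, with $a$ computed from $X^n$. Then $\Pr[\Gamma_{X^n}/\theta_n\le z]\to\Phi(z)$ for every real $z$.
\end{theorem}
\begin{IEEEproof}
For deterministic codewords with $\alpha=0$, Proposition~\ref{prop:main} gives $\mu_n\to0$ and $\nu_n/\theta_n\to1$. Since $\theta_n\ge\theta_->0$, the claim holds uniformly over $\Sc^n_=$. Now average over the law of $X^n$.
\end{IEEEproof}

\begin{theorem}[{Coding bounds, \cite[Theorem~3]{HCP}}]\label{thm:bounds}
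For all $\beta,c,\sigma>0$,
\begin{align}
\Phi(r/\theta_-)&\le\PP_e(r|\beta,c)\le\Phi(r/\theta_+)\qquad\text{if } r\le0,\\
1/2&\le\PP_e(r|\beta,c)\le\Phi(r/\theta_+)\qquad\text{if } r>0 .
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
\end{IEEEproof}

\begin{remark}[Codewords of unequal energy]
The converse in \cite{HCP} appends one channel use so as to equalize the energies of the codewords. In the present regime, an extra channel use raises the mean of $\imath_X$ by about $KC$, and so shifts $\Gamma_X$ by $C/\sqrt\beta$. This shift does not appear in the calculation of \cite[Appendix~B]{HCP}. Allowing $\alpha>0$ in Proposition~\ref{prop:main} avoids the issue and confirms the stated bound.
\end{remark}

The two bounds correspond to $a=0$ and $a=1/\beta$. Only the second value is compatible with a rate near capacity, which leads to the following supplement. To our knowledge it is new.

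\begin{theorem}[Tightness]\label{thm:tight}
For every real $r$, $\PP_e(r|\beta,c)=\Phi(r/\theta_+)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:tight}.
\end{IEEEproof}

\section{Summary and directions for future work}
The proof separates the shape of the limit law from its parameters. The shape comes from derivative bounds, and the parameters from symmetry. The derivative bounds do not use unitary invariance, so they may also be useful for correlated or Rician Gaussian channels, where the main task would be to find the mean and variance.

\appendices

\section{Auxiliary results on information spectrum}\label{app:spectrum}
\begin{lemma}[{Threshold bounds \cite{VER94,SHA57,GAL65}}]\label{lem:threshold}
Let $z\in\mathbb R$ and $\gamma=nKC+z\sqrt{nK}$.
\begin{itemize}
\item[(i)] Every code with $M_n$ codewords has a codeword $X$ such that
\[
P_e^{(n)}\ge\Pr[\Gamma_X\le z]-e^\gamma/M_n .
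\]
\item[(ii)] If a standard Gaussian matrix $\tilde X$ lies in $\Tc\subseteq\Sc^n$ with probability $q>0$, then some code with $M_n$ codewords satisfies
\[
P_e^{(n)}\le\sup_{X\in\Tc}\Pr[\Gamma_X\le z]+M_ne^{-\gamma}/q .
\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) If $\mathcal D_j$ is the decoding set of the codeword $X_j$, then $\PP_{X_j}(\mathcal D_j)\le\PP_{X_j}(\imath_{X_j}>\gamma)+e^\gamma\QQ(\mathcal D_j)$. Average over $j$ and use that the $\mathcal D_j$ are disjoint.

(ii) Draw the codewords independently from the law of $\tilde X$ conditioned on $\Tc$. Decode to $j$ if it is the only index with $\imath_{X_j}(H,Y)>\gamma$. The first term bounds the probability that the transmitted codeword fails this test. For fixed $(H,Y)$ we have $\EE\,e^{\imath_{\tilde X}(H,Y)}=1$, by the definition of $\QQ$. By Markov's inequality, each other codeword passes the test with probability at most $e^{-\gamma}/q$. Some codebook does at least as well as the average.
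\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:bounds}}\label{app:bounds}
\subsection{Lower bound}
Take codes satisfying \eqref{eq:rate}, and fix $z<\min\{r,0\}$. Then $e^\gamma/M_n\to0$. By Lemma~\ref{lem:threshold}(i) and Proposition~\ref{prop:main}(iii), there is a sequence of codewords for which
\[
P_e^{(n)}\ge\Phi\big((z-\mu_n)/\nu_n\big)-o(1).
\]
If $\mu_n\le z$ infinitely often, then $\limsup P_e^{(n)}\ge1/2$. Otherwise, Proposition~\ref{prop:main}(i) shows that $K\alpha$ is bounded and $\mu_n\le o(1)$. Then $\alpha\to0$, so $\nu_n\ge\theta_--o(1)$ by part (ii). As $z<0$, we obtain $\limsup P_e^{(n)}\ge\Phi(z/\theta_-)$ in both cases. Let $z\uparrow\min\{r,0\}$.

\subsection{Upper bound}
For a standard Gaussian codeword, $K\alpha$ converges in law to $\mathcal N(0,1/\beta)$ by the classical CLT. Moreover, $\EE|A_{ij}|^2=1/n$ and $\EE|A_{ij}|^4\lesssim n^{-2}$, and entries of $A$ with no common index are independent. Hence $\EE a=1/\beta$ and $\Var a\lesssim1/K$. For each fixed $\varepsilon>0$, the Gaussian probability of
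\[
\Tc_\varepsilon=\{X:\ 0\le K\alpha\le\varepsilon,\ |a-1/\beta|\le\varepsilon\}\subseteq\Sc^n
\]
therefore has a positive limit. Let $\varepsilon_n\to0$ so slowly that $\Tc_{\varepsilon_n}$ has probability at least $1/n$ for large $n$. Uniformly on this set, Proposition~\ref{prop:main} gives $\mu_n\to0$ and $\nu_n^2\to\theta_-^2+v=\theta_+^2$.

Fix $z>r$ and take $M_n=\lceil\exp(nKC+r\sqrt{nK})\rceil$. Then $nM_ne^{-\gamma}\to0$, and Lemma~\ref{lem:threshold}(ii) yields $\PP_e(r|\beta,c)\le\Phi(z/\theta_+)$. Let $z\downarrow r$.\hfill\IEEEQED

\section{Gaussian tools and related results}\label{app:tools}
We use the following textbook facts \cite{PS11,BLM13}. Here $Z$ is standard Gaussian in $\mathbb R^d$, and functions are smooth and polynomially bounded together with their derivatives.
\begin{itemize}
\item \emph{Integration by parts:} $\EE[Z_if(Z)]=\EE[\partial_if(Z)]$. In complex form, $\EE[\overline{H_{ij}}f(H)]=\EE[\partial f/\partial H_{ij}]$.
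\item \emph{Poincar\'e inequality:} $\Var f(Z)\le\EE\|\nabla f(Z)\|^2$.
\item \emph{Concentration:} for every $\ell$-Lipschitz $f$, smooth or not, $\EE\exp(\eta(f-\EE f)^2/\ell^2)\le2$ with an absolute constant $\eta>0$. In particular, $\|f-\EE f\|_{L^4}\lesssim\ell$.
\end{itemize}
A complex Gaussian matrix is treated as a real Gaussian vector, which changes only absolute constants.

\begin{lemma}[{Second-order Poincar\'e inequality, after \cite[Theorem~2.2]{CHA09}}]\label{lem:poincare}
Let $f$ be real, with $\EE f(Z)=0$ and $\Var f(Z)=1$. Put $\kappa=(\EE\|\nabla f(Z)\|^4\,\EE\|\nabla^2f(Z)\|^4)^{1/4}$. Then $|\EE e^{\iv tf(Z)}-e^{-t^2/2}|\le2\kappa$ for all real $t$.
\end{lemma}
\begin{IEEEproof}
Let $Z'$ be an independent copy of $Z$, and $Z_\rho=\rho Z+\sqrt{1-\rho^2}Z'$. Integration by parts gives $\frac{d}{d\rho}\EE[f(Z_\rho)g(Z)]=\EE[\nabla f(Z_\rho)\cdot\nabla g(Z)]$. Integrating over $\rho\in[0,1]$ with $g=h\circ f$, we get
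\[
\EE[f\,h(f)]=\EE[\tau\,h'(f)],\qquad \tau=\int_0^1\nabla f(Z_\rho)\cdot\nabla f(Z)\,d\rho .
\]
The choice $h(u)=u$ shows that $\EE\tau=1$. The gradient of the integrand with respect to $(Z,Z')$ has norm at most
\[
\|\nabla^2f(Z_\rho)\|\,\|\nabla f(Z)\|+\|\nabla f(Z_\rho)\|\,\|\nabla^2f(Z)\| .
\]
The Poincar\'e and Cauchy--Schwarz inequalities thus give $\|\tau-1\|_{L^2}\le2\kappa$. With $h(u)=e^{\iv tu}$, the function $\phi(t)=\EE e^{\iv tf}$ satisfies $|\phi'(t)+t\phi(t)|\le2\kappa|t|$. Multiply by $e^{t^2/2}$ and integrate from $0$.
\end{IEEEproof}

\section{Proof of the main random matrix result}\label{app:main}
\subsection{Preliminaries}
Define
\[
T=G\htp PG=I_K-(I_K+G\htp G)^{-1},\qquad t_k=\frac1K\tr T^k .
\]
Then $0\preceq T\preceq I_K$ and $G\htp P^2G=T-T^2$. Also, $T$ and $I_N-P$ have the same nonzero eigenvalues. Expanding \eqref{eq:density} gives $\Gamma_X=\sqrt\beta\,F$, where
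\begin{equation}\label{eq:F}
F=L-KC+\frac1n\left[\tr W\htp(P-I_N)W+2\,\mathrm{Re}\tr W\htp PGX+\tr X\htp TX\right].
\end{equation}
The only limits that we need do not involve the codeword. They are proved in Appendix~\ref{app:channel}.

\begin{lemma}[Spectrum of the channel]\label{lem:channel}
We have $v>0$, $\Var(Kt_1)\lesssim1$, and
\begin{gather}
\EE L-KC\to0,\qquad \Var L\to-\log(1-y_0^2/c),\label{eq:Llimits}\\
\EE t_1\to y_0,\qquad \EE[2t_1-t_2]\to c+\sigma^4\delta_0'(\sigma^2),\qquad \EE[t_2-t_1^2]\to v.\label{eq:tlimits}
\end{gather}
\end{lemma}
Since $t_2\le t_1$, the lemma also shows that $\theta_-^2\ge y_0>0$.

\subsection{Proof of Proposition~\ref{prop:main}}
\subsubsection*{Step 1 (mean and variance)}
Given $H$, the two terms of \eqref{eq:F} that contain $W$ are uncorrelated, since one is even in $W$ and the other is odd. Their variances inside the bracket are $n\tr T^2$ and $2\|PGX\|_F^2$. With $A_0=A-\alpha I_K$, it follows that
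\begin{align}
\EE[F|H]&=L-KC-\alpha Kt_1-\tr(TA_0),\label{eq:condmean}\\
\beta\Var[F|H]&=t_2+\frac2K\tr\left[(T-T^2)(I_K-A)\right].\label{eq:condvar}
\end{align}
Replacing $H$ by $HU\htp$, with $U$ an independent Haar unitary matrix, preserves the law of $H$. It leaves $L$, $t_1$, and $t_2$ unchanged and replaces $T$ by $UTU\htp$. The average over $U$ of $UT^kU\htp$ is $t_kI_K$. Hence $\tr(TA_0)$ is centered and uncorrelated with the other terms in \eqref{eq:condmean}. Its variance is given by
\begin{equation}\label{eq:schur}
\EE_U\left[\big(\tr UTU\htp A_0\big)^2\right]=\frac{\tr(T-t_1I_K)^2\,\tr A_0^2}{K^2-1}
=\frac{K^2}{K^2-1}(t_2-t_1^2)(a-\alpha^2).
\end{equation}
Indeed, the left side is an invariant quadratic form in $A_0$ on the $(K^2-1)$-dimensional space of traceless Hermitian matrices. Unitary conjugation acts irreducibly on this space, so the form is a multiple of $\tr A_0^2$. Summing over an orthonormal basis identifies the multiple.

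The law of total variance now gives the exact formulas
\begin{align}
\mu_n&=\sqrt\beta\,\big(\EE L-KC-\alpha K\,\EE t_1\big),\\
\nu_n^2&=\beta\Var(L-\alpha Kt_1)+\frac{\beta K^2}{K^2-1}(a-\alpha^2)\,\EE[t_2-t_1^2]
+\EE\big[t_2+2(1-\alpha)(t_1-t_2)\big].\label{eq:nu}
\end{align}
Lemma~\ref{lem:channel} yields (i), the upper bound on $\nu_n^2$, and the limit in (ii). For the lower bound, note that $0\le\alpha\le1$ and $a\ge\alpha^2$, and that the last term of \eqref{eq:nu} is at least $\EE[t_2-t_1^2]$. Therefore $\nu_n^2\ge(v-o(1))(1+\beta(a-\alpha^2))\gtrsim1+a$.

\subsubsection*{Step 2 (two derivatives)}
Introduce the block matrices
\[
D=\begin{pmatrix}I_N&G\\G\htp&-I_K\end{pmatrix},\qquad
S=D^{-1}-\begin{pmatrix}I_N&0\\0&-I_K\end{pmatrix}=\begin{pmatrix}P-I_N&PG\\G\htp P&T\end{pmatrix},\qquad
V=\begin{pmatrix}W\\X\end{pmatrix},
\]
and $B=\frac1nVV\htp-I_{N+K}$. The matrix $D$ is Hermitian, and $D^2$ is block diagonal with blocks $I_N+GG\htp$ and $I_K+G\htp G$. Thus $\|D^{-1}\|\le1$, $\|S\|\le2$, and $L=\log|\det D|$. Since $\tr S=0$, formula \eqref{eq:F} becomes
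\begin{equation}\label{eq:compact}
F=\log|\det D|+\tr(SB)-KC .
\end{equation}

Let a dot denote differentiation along a line in the space of pairs $(H,W)$, traversed at unit speed in the Frobenius norm. The matrices $D$ and $V$ are affine along the line, with $\|\dot D\|_F\lesssim K^{-1/2}$ and $\|\dot V\|_F\le1$. From $\dot S=-D^{-1}\dot DD^{-1}$ and $\ddot S=2D^{-1}\dot DD^{-1}\dot DD^{-1}$ we get
\[
\|\dot S\|_F\lesssim K^{-1/2},\qquad\|\ddot S\|_F\lesssim K^{-1}.
\]
From $n\dot B=\dot VV\htp+V\dot V\htp$ and $n\ddot B=2\dot V\dot V\htp$ we get, for any matrix $R$,
\[
|\tr(R\dot B)|\le\frac2n\|R\|\,\|V\|_F,\qquad|\tr(R\ddot B)|\le\frac2n\|R\| .
\]
Set $\xi=1+K^{-1/2}\|B\|_F+K^{-1}\|V\|_F$. Bounding term by term, with $\|D^{-1}\|_F\le\sqrt{N+K}$,
\begin{align}
|\dot F|&=\big|\tr(D^{-1}\dot D)+\tr(\dot SB)+\tr(S\dot B)\big|\lesssim\xi,\\
|\ddot F|&=\big|-\tr\big[(D^{-1}\dot D)^2\big]+\tr(\ddot SB)+2\tr(\dot S\dot B)+\tr(S\ddot B)\big|\lesssim\xi/\sqrt K .
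\end{align}
The direction was arbitrary and the Hessian is symmetric, so
\begin{equation}\label{eq:derivs}
\|\nabla F\|\lesssim\xi,\qquad\|\nabla^2F\|\lesssim\xi/\sqrt K .
\end{equation}

\subsubsection*{Step 3 (normality)}
Each entry of the block $WW\htp/n-I_N$ of $B$ is an average of $n$ independent centered variables, and has $L^4$ norm $O(n^{-1/2})$. The $(i,j)$ entry of the block $WX\htp/n$ is $\CN(0,\|x_j\|^2/n^2)$, where $x_j$ is the $j$th row of $X$. The lower right block is $-A$. By Minkowski's inequality,
\[
\big(\EE\|B\|_F^4\big)^{1/2}\le\sum_{i,j}\|B_{ij}\|_{L^4}^2\lesssim\frac{N^2}n+\frac{N\|X\|_F^2}{n^2}+Ka\lesssim K(1+a).
\]
Also $\EE\|V\|_F^4\lesssim K^4$. Hence $\|\xi\|_{L^4}^2\lesssim1+a\lesssim\nu_n^2$, by Step~1. In view of \eqref{eq:derivs}, Lemma~\ref{lem:poincare} applies to $f=(\Gamma_X-\mu_n)/\nu_n$ with
\[
\kappa\lesssim\frac{\|\xi\|_{L^4}^2}{\nu_n^2\sqrt K}\lesssim\frac1{\sqrt K}.
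\]
So $f$ converges in law to $\mathcal N(0,1)$. Since $\Phi$ is continuous, the distribution functions converge uniformly, which is (iii).\hfill\IEEEQED

\section{Additional random matrix results}\label{app:channel}
This appendix proves Lemma~\ref{lem:channel} by the Gaussian method of \cite{HAC08,PS11}.

\subsubsection*{A change of variable}
For $x>0$, write $\delta=\delta_0(x)$ and $y=\delta/(1+\delta)$. The equation $p_x(\delta)=0$ says that $y=c-x\delta$, so $0<y<\min\{1,c\}$ and $c/\delta>x$. Put $\Delta=x\delta+c/\delta$, so that $\Delta>x$. Direct substitution gives
\begin{gather}
p_x(u)=(u-\delta)(xu+c/\delta)=\Delta(u-\delta)+x(u-\delta)^2,\label{eq:factor}\\
x=\frac{(c-y)(1-y)}{y},\qquad\Delta=\frac{c-y^2}y,\qquad y'(x)=-\frac y\Delta .\label{eq:param}
\end{gather}
Thus $y$ decreases from $y_0$ to $0$ on $[\sigma^2,\infty)$. Since $y'=\delta'/(1+\delta)^2$, we have $v=-(1-y_0)^2y'(\sigma^2)>0$.

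\subsubsection*{One integration by parts}
Let $Q(x)=(HH\htp/K+xI_N)^{-1}$, $m=m(x)=\frac1K\tr Q(x)$, and $\partial_{ij}=\partial/\partial H_{ij}$. Then
\[
\partial_{ij}m=-\frac{[H\htp Q^2]_{ji}}{K^2},\qquad
\partial_{ij}L=\frac{[H\htp Q(\sigma^2)]_{ji}}{K},\qquad
\partial_{ij}[QH]_{ij}=Q_{ii}\left(1-\frac{[H\htp QH]_{jj}}{K}\right).
\]
The first two formulas show that $m(x)$ is $O(K^{-1}x^{-3/2})$-Lipschitz and that $L$ is $O(1)$-Lipschitz. Next, $\sum_{i,j}\overline{H_{ij}}[QH]_{ij}=K^2(c-xm)$, and the third formula sums to $K^2m(1-c+xm)$. The difference of these two sums is $-K^2p_x(m)$. Integration by parts therefore gives, for any test function $f(H)$,
\begin{equation}\label{eq:loop}
K^2\,\EE[p_x(m)f]=-\EE\sum_{i,j}[QH]_{ij}\,\partial_{ij}f .
\end{equation}

\subsubsection*{Means}
With $f=1$, \eqref{eq:loop} gives $p_x(\EE m)=-x\Var m$. By the factorization in \eqref{eq:factor} and $c/\delta>x$,
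\begin{equation}\label{eq:bias}
|\EE m(x)-\delta_0(x)|\le\Var m(x)\lesssim K^{-2}x^{-3}.
\end{equation}
We have $L=K\int_{\sigma^2}^\infty(c/x-m(x))\,dx$, while \eqref{eq:param} gives
\[
\int_{\sigma^2}^\infty\left(\frac cx-\delta_0(x)\right)dx=\int_0^{y_0}\frac{(c-y^2)\,dy}{(c-y)(1-y)}
=-\log(1-y_0)-c\log\left(1-\frac{y_0}c\right)-y_0=C .
\]
Hence $\EE L-KC=O(1/K)$.

In terms of $m$, we have $t_1=c-\sigma^2m(\sigma^2)$ and $2t_1-t_2=c+\sigma^4m'(\sigma^2)$. The functions $\EE m$ are convex and converge pointwise to $\delta_0$, so their derivatives converge too. This proves $\Var(Kt_1)\lesssim1$ and the first two limits in \eqref{eq:tlimits}. It also shows that $\EE[t_2-t_1^2]$ tends to the value at $x=\sigma^2$ of
\[
2y-y^2-c-x^2\delta'=y(1-y)+xy'=-(1-y)^2y',
\]
which is $v$. Here we used $y'=-\delta-x\delta'$, and then $y=-\Delta y'$ and $\Delta(1-y)=x+(1-y)^2$.

\subsubsection*{Variance of $L$}
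Take $f=L-\EE L$ and $x>\sigma^2$ in \eqref{eq:loop}. By the second form of \eqref{eq:factor},
\[
-K\Delta\Cov(m,L)=\EE k(x)+Kx\,\EE[(m-\delta)^2f],
\]
where
\[
k(x)=\frac{\tr Q(x)HH\htp Q(\sigma^2)}{K^2}=\frac{xm(x)-\sigma^2m(\sigma^2)}{x-\sigma^2}\in\left[0,\frac cx\right].
\]
Concentration and \eqref{eq:bias} give $\|m-\delta\|_{L^4}\lesssim K^{-1}x^{-3/2}$ and $\|f\|_{L^2}\lesssim1$. Since $\Delta>x$, it follows that
\[
\Var L=-K\int_{\sigma^2}^\infty\Cov(m(x),L)\,dx=\int_{\sigma^2}^\infty\frac{\EE k(x)}{\Delta}\,dx+O(1/K).
\]
The last integrand is at most $c/x^2$. By \eqref{eq:bias} and \eqref{eq:param}, $\EE k(x)\to(y_0-y)/(x-\sigma^2)=yy_0/(c-yy_0)$. Dominated convergence and $dx/\Delta=-dy/y$ now give
\[
\Var L\to\int_0^{y_0}\frac{y_0\,dy}{c-yy_0}=-\log\left(1-\frac{y_0^2}c\right).
\]
This completes the proof of Lemma~\ref{lem:channel}, and with it the proofs of Theorems~\ref{thm:clt} and~\ref{thm:bounds}.\hfill\IEEEQED

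\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}
Only the converse remains. A codeword with $a$ far from $1/\beta$ produces outputs that are very unlikely under $\QQ$, so we may give those outputs extra weight. The comparison of code outputs with $\QQ$ through concentration of measure goes back to Polyanskiy and Verd\'u \cite{PV14}.

Let $\psi=K^{-3/4}(\tr(Y\htp Y)^2)^{1/4}$. This is $K^{-3/4}$ times a norm of $Y$ that is dominated by $\|Y\|_F$. Suppose that $Y$ has $k$ independent $\CN(0,\Sigma)$ rows, or $k$ such columns. Then
\begin{equation}\label{eq:wick}
K^3\,\EE\psi^4=k^2\tr\Sigma^2+k(\tr\Sigma)^2 ,
\end{equation}
and $\psi$ is a Lipschitz function of a standard Gaussian matrix, with constant $K^{-3/4}\|\Sigma\|^{1/2}\le k^{-1/2}\|\psi\|_{L^4}$. By concentration, $\psi/\|\psi\|_{L^4}\to1$ in $L^4$ as $k\to\infty$.

Under $\QQ$ and given $H$, this applies to the $n$ columns, with $\Sigma_H=HH\htp/K+\sigma^2I_N$. By the standard estimates for Wishart matrices \cite{PS11}, $\frac1K\tr\Sigma_H\to c(1+\sigma^2)$ and $\frac1K\tr\Sigma_H^2\to c^2+c(1+\sigma^2)^2$ in probability, and $\|\Sigma_H\|\lesssim1$ with probability tending to one. So $\bar\psi(H)=\EE_\QQ[\psi|H]$ converges in probability to the constant $\psi_0$ given by
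\[
\psi_0^4=c^2\beta^2+c\beta(c+\beta)(1+\sigma^2)^2 .
\]
By concentration again, for a small absolute constant $\eta>0$, the weight
\[
w=\exp\left(\eta K^{3/2}\,\frac{(\psi-\bar\psi(H))^2}{\|\Sigma_H\|}\right)\ge1
\]
satisfies $\EE_\QQ w\le2$.

Under $\PP_X$, without conditioning on $H$, the $N$ rows of $Y$ are independent, with covariance $X\htp X/K+\sigma^2I_n$ up to conjugation. Now \eqref{eq:wick} gives
\begin{equation}\label{eq:psi}
\EE\psi^4=\psi_0^4+c^2\beta^2(a-1/\beta)+O(\alpha).
\end{equation}

Take codes satisfying \eqref{eq:rate}, and fix $z<r$. The proof of Lemma~\ref{lem:threshold}(i), with the measure $w\,d\QQ$ in place of $\QQ$, gives codewords $X=X^n$ such that
\begin{equation}\label{eq:weighted}
P_e^{(n)}\ge\PP_X\left[\Gamma_X-\frac{\log w}{\sqrt{nK}}\le z\right]-o(1).
\end{equation}
Pass to a subsequence on which $a$ and $K\alpha$ have limits $a_*$ and $b_*$ in $[0,\infty]$. Recall from Proposition~\ref{prop:main} that $\mu_n\le o(1)$ and $\nu_n\asymp\sqrt{1+a}$. There are three cases.
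\begin{itemize}
\item If $a_*=1/\beta$ and $b_*<\infty$, then $\nu_n\to\theta_+$. Since $w\ge1$, the probability in \eqref{eq:weighted} is at least $\Phi(z/\theta_+)-o(1)$.
\item If $a_*<\infty$ and $b_*=\infty$, then $\mu_n\to-\infty$ while $\nu_n$ is bounded. The probability tends to one.
\item Otherwise $a\to\infty$, or else $\alpha\to0$ and $a_*\ne1/\beta$. By \eqref{eq:psi}, there is an $\epsilon>0$ such that $(\psi-\bar\psi(H))^2\ge\epsilon\sqrt{1+a}$ with probability tending to one. Then $\log w/\sqrt{nK}\gtrsim\epsilon\sqrt K\,\nu_n$ with probability tending to one. By Chebyshev's inequality, the probability in \eqref{eq:weighted} again tends to one.
\end{itemize}
In every case $\limsup P_e^{(n)}\ge\Phi(z/\theta_+)$. Let $z\uparrow r$.\hfill\IEEEQED

\end{document}
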